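\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\OO}{\mathcal O}
\newcommand{\UU}{\mathcal U}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\spec}{Spec}

\title{Uniform Bounds for Fibers of Arbitrary Orbits\\ Outside a Set of Density Zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

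\begin{document}

\begin{abstract}
We prove the Uniform Dynamical Mordell--Lang Conjecture of Bell, Ghioca and Satriano, up to a set of times of density zero, for every endomorphism of a quasi-projective variety in characteristic $0$. More precisely, let $\Phi$ be an endomorphism of $X$, possibly ramified, and let $f\colon X\lra Y$ be a morphism whose fibers meet the orbit of $x$ in finite sets. Then there are a constant $N$ and a single set $E\subset\NN$ of density zero such that each fiber contains at most $N$ of the points $\Phi^n(x)$ with $n\notin E$. Our second result concerns two unrelated systems: a solution $(n,m)$ of $f(\Phi^n(x))=g(\Psi^m(x'))$ begins an arithmetic progression of solutions, unless $\max(n,m)$ lies in a set of density zero. Consequently, two endomorphisms of an irreducible variety whose Zariski dense orbits share a positive proportion of their points have a common iterate. For polarized endomorphisms over $\Qbar$, we extend the uniform bound to all subvarieties of bounded degree.
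\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\NN=\{0,1,2,\dots\}$ and varieties need not be irreducible. If $\Phi$ is an endomorphism of a variety $X$, then $\Phi^n$ is its $n$-fold composite, and $\OO_\Phi(x)$ is the set of all points $\Phi^n(x)$. A \emph{progression} is a set $n+q\NN$ with $q\ge1$. A set $E\subset\NN$ has \emph{density zero} if $\#(E\cap[0,M])=o(M)$. We begin with the following result.

\begin{theorem}\label{thm:fibers}
Let $f\colon X\lra Y$ be a morphism of quasi-projective varieties over a field $K$ of characteristic $0$, let $\Phi$ be any endomorphism of $X$, and let $x\in X(K)$. Suppose that $\OO_\Phi(x)$ meets each fiber of $f$ in a finite set. Then there are a constant $N$ and a set $E\subset\NN$ of density zero such that
\[
\#\bigl(\{\Phi^n(x)\colon n\notin E\}\cap f^{-1}(y)\bigr)\le N\qquad\text{for every }y\in Y(K).
\]
\end{theorem}

The background is the Dynamical Mordell--Lang Conjecture \cite{GT,book}, according to which the times at which an orbit visits a subvariety form, in characteristic $0$, a finite union of progressions and a finite set. It is known for \'etale maps \cite{etale} and for endomorphisms of the affine plane \cite{Xie-plane,Xie}, among other cases, and it is open in general. Bell, Ghioca and Satriano proposed a uniform version.

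\begin{conjecture}[{\cite[Conjecture~1.2]{BGS}}]\label{conj:uniform}
Theorem~\ref{thm:fibers} holds with $E=\varnothing$.
\end{conjecture}

They proved this for \'etale maps, whose orbits can be interpolated by $p$-adic analytic functions. For a ramified map such an interpolation need not exist. What is known for all maps is the weak form of the Dynamical Mordell--Lang Conjecture: each return set is a finite union of progressions and a set of density zero (see \cite{noetherian,Gignac,Petsche}, and \cite[Theorem~5.2]{Xie} for a version uniform in the starting point). This says that a given fiber receives $o(M)$ of the first $M$ points of the orbit. The counting argument of Bell, Hu and Satriano \cite{BHS} shows that, for an infinite orbit as in Theorem~\ref{thm:fibers}, these points lie in at least $M^c$ different fibers for some $c>0$. Theorem~\ref{thm:fibers} bounds all fibers by one constant after one deletion. In particular the number of different fibers is at least $M/N-o(M)$, which is the order predicted by Conjecture~\ref{conj:uniform}. We do not know how to remove $E$, so the conjecture itself remains open.

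For an infinite orbit, our proof needs only that the sequence $f(\Phi^n(x))$ is constant on no progression. For instance, take any complex sequence defined by a polynomial recursion $u_{n+k}=P(n,u_n,\dots,u_{n+k-1})$. Either it is constant on a progression, or it takes each value a bounded number of times outside a set of indices of density zero.

The proof of Theorem~\ref{thm:fibers} rests on our second result, a statement of Mordell--Lang type with two independent times.

\begin{theorem}\label{thm:two}
Let $f\colon X\lra Y$ and $g\colon X'\lra Y$ be morphisms of quasi-projective varieties over a field $K$ of characteristic $0$. Let $\Phi$ and $\Psi$ be any endomorphisms of $X$ and $X'$, and let $x\in X(K)$ and $x'\in X'(K)$. Then there is a set $E\subset\NN$ of density zero with the following property. If $f(\Phi^n(x))=g(\Psi^m(x'))$ and $\max(n,m)\notin E$, then there is $(q,q')\in\NN^2\smallsetminus\{(0,0)\}$ such that
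\begin{equation}\label{eq:line}
f(\Phi^{n+qj}(x))=g(\Psi^{m+q'j}(x'))\qquad\text{for all }j\in\NN.
\end{equation}
\end{theorem}

Here $E$ cannot be taken finite, even for linear recurrences, whose common values were described by Laurent \cite{Laurent}. The equation $n^2=m$ has infinitely many solutions, as does $n2^n=2^m$, and in neither case does a solution satisfy \eqref{eq:line}. Taking $f$ and $g$ to be the identity gives the following.

\begin{corollary}\label{cor:iterate}
Let $\Phi$ and $\Psi$ be endomorphisms of an irreducible quasi-projective variety $X$ over a field $K$ of characteristic $0$. Let $x,x'\in X(K)$, with $\OO_\Phi(x)$ Zariski dense. Then either $\Phi^q=\Psi^{q'}$ for some $q,q'\ge1$, or
\[
\#\bigl(\{\Phi^n(x)\colon n\le M\}\cap\{\Psi^m(x')\colon m\le M\}\bigr)=o(M).
\]
\end{corollary}

For maps of $\PP^1$ of degree at least two, an infinite intersection already forces a common iterate. This is due to Ghioca, Tucker and Zieve \cite{GTZ} for polynomials and to Pakovich \cite{Pakovich} in general. In higher dimension, intersections of orbits have been described for linear spaces and semiabelian varieties \cite{GN}, and for \'etale maps under hypotheses on the growth of heights (see \cite{Shibata}). Corollary~\ref{cor:iterate} asks for a larger intersection than these results do, but places no condition on the maps.

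A non-constant morphism from projective space is finite, so Theorem~\ref{thm:fibers} says nothing new about endomorphisms of that variety. For these maps we can replace fibers by arbitrary subvarieties of bounded degree. Related uniformity questions for linear subspaces were raised, and studied for power maps, by Silverman and Viray \cite{SV}.

\begin{theorem}\label{thm:polarized}
Let $\Phi$ be an endomorphism of an irreducible projective variety $X$ over $\Qbar$, with $\Phi^*L\simeq L^{\otimes d}$ for an ample line bundle $L$ and some $d\ge2$. Let $x\in X(\Qbar)$ have Zariski dense orbit. Then there is a set $E\subset\NN$ of density zero such that, for every $D$, the number of $n\notin E$ with $\Phi^n(x)\in Z$ is bounded as $Z$ ranges over the proper subvarieties of $X$ of degree at most $D$.
\end{theorem}

We close with a word on the proofs. As in \cite{BGS}, a coordinate of $f(\Phi^n(x))$ is $p$-adically very close to an analytic function of $n$. The main difficulty arises when this function is constant, for then the approximation says nothing about repeated values. We show that in this case the distance to the limit decreases strictly along a positive proportion of any set of times of positive density (Lemma~\ref{lem:monotone}), and we bound the number of different rates at which it can decrease (Lemma~\ref{lem:modulus}). The first step adapts the Noetherian density argument of \cite{noetherian} from closed sets to valuations of ideals. The second uses constructions from the Picard--Vessiot theory of difference equations \cite{vdPS}. When the analytic function is not constant we use the determinant argument of Jarn\'ik and Bombieri--Pila \cite{BP}, $p$-adically as in \cite{HB}. Theorem~\ref{thm:polarized} uses heights in place of valuations.

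\section{Proofs of the main results}

We write $v$ for the $p$-adic valuation, with $v(0)=\infty$, and $\ZZ_p\langle z\rangle$ for the ring of power series over $\ZZ_p$ whose coefficients tend to $0$. By Strassman's theorem, a non-constant element of this ring takes each value on $\ZZ_p$ a bounded number of times (see \cite[Lemma~2.1]{BGS}). We also need the following standard fact.

\begin{lemma}\label{lem:top}
Let $\phi$ be a continuous self-map of a Noetherian space $T$, and let $t_n=\phi^n(t_0)$. There are $n_0$ and $\ell\ge1$ such that, for each $n\ge n_0$, the closure of $\{t_i\colon i\in P\}$ is the same irreducible set for all progressions $P\subset n+\ell\NN$. If $T$ is irreducible and every tail of the orbit is dense, one can take $n_0=0$ and $\ell=1$.
\end{lemma}

\begin{proof}
The closure of $\{t_i\colon i\ge n\}$ is a fixed set $Z$ for $n\ge n_0$. Since $\phi(Z)$ is dense in $Z$, the map $C\mapsto\overline{\phi(C)}$ permutes the components of $Z$. Choose a component $C_{n_0}\ni t_{n_0}$, put $C_{n+1}=\overline{\phi(C_n)}$, and let $\ell$ be the period of this sequence. For a multiple $Q$ of $\ell$, let $Y_n\subset C_n$ be the closure of $\{t_{n+Qj}\colon j\in\NN\}$. Then $Y_n\cup\dots\cup Y_{n+Q-1}=Z$, so $Y_i=C_i$ for one of these indices $i$. As $Y_{i+1}=\overline{\phi(Y_i)}$, the same holds for all later indices, and $Y_n\supset Y_{n+Q}=C_n$.
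\end{proof}

A \emph{local orbit} is a triple $(A,\sigma,\chi)$, where $(A,\fm)$ is a Noetherian local $\ZZ_p$-algebra with residue field $\FF_p$, and $\sigma\colon A\lra A$ and $\chi\colon A\lra\ZZ_p$ are local homomorphisms of $\ZZ_p$-algebras. For $a\in A$ we put
\[
a(n)=\chi(\sigma^na).
\]
The class of $a(n)$ modulo $p$ does not depend on $n$. The \emph{restriction} to $n_0+\ell\NN$ is the local orbit $(A,\sigma^\ell,\chi\sigma^{n_0})$. A local orbit is \emph{irreducible} if every sequence $a(n)$ which vanishes on a progression vanishes identically. This property passes to restrictions.

The approximation in the next lemma is a form of \cite[Theorem~11.11.1.1]{book}. We give a short proof which does not require smoothness.

\begin{lemma}\label{lem:approx}
Let $p$ be odd. Given a local orbit, $\NN$ is the union of a finite set and finitely many progressions, the restriction to each of which is irreducible and has the following property: for each $a\in A$ there is $H\in\ZZ_p[[pz]]$ with $v(a(n)-H(n))\ge n$ for all $n$.
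\end{lemma}

\begin{proof}
Lemma~\ref{lem:top}, applied to the point $\ker\chi$ of $\spec A$, gives irreducibility. Since $\fm/\fm^2$ is finite, after a further restriction $\sigma$ acts on it as an idempotent. Then $\sigma^2$ and $\sigma$ agree on $\bigoplus\fm^k/\fm^{k+1}$, so $(\sigma^2-\sigma)^kA\subset\fm^k$. Hence the linear form $\mu(P)=\chi(P(\sigma)a)$ on $\ZZ_p[T]$ maps the ideal $(T^2-T)^k$ into $p^k\ZZ_p$. It therefore extends to the completion $\ZZ_p[[T]]\times\ZZ_p[[T-1]]$, where it is a sum $\mu_0+\mu_1$ of forms on the two factors, with $\mu_0(T^k)$ and $c_k=\mu_1((T-1)^k)$ in $p^k\ZZ_p$. Thus
\[
a(n)=\mu(T^n)=\mu_0(T^n)+H(n),\qquad H(z)=\sum_{k\ge0}c_k\binom zk .
\]
As $v(c_k/k!)\ge k/2$, we have $H\in\ZZ_p\langle z\rangle$. Restricting to the classes modulo $p$ puts $H$ in $\ZZ_p[[pz]]$.
\end{proof}

Local orbits arise as follows. The data of Theorem~\ref{thm:fibers} or~\ref{thm:two} spread out over a finitely generated subring of $K$, which embeds in $\ZZ_p$ for some odd $p$ by \cite[Lemma~3.1]{Bell}. So we may assume that $K=\QQ_p$ and that the varieties, maps and points extend to schemes of finite type over $\ZZ_p$. The orbit of $x$ is eventually periodic modulo $p$, say with period $\ell$. For large $n_0$, the local ring of the model at the reduction of $\Phi^{n_0}(x)$, with $(\Phi^\ell)^*$ and evaluation at $\Phi^{n_0}(x)$, is a local orbit. The points $f(\Phi^{n_0+\ell n}(x))$ all have the same reduction. Affine coordinates around that reduction pull back to elements $a\in A$, which we call \emph{coordinates of $f$}, and the numbers $a(n)$ determine these points.

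For $a\in A$ and $q\ge1$, put
\[
w_q(n)=\min_{j\ge0}v\bigl(a(n+qj)\bigr).
\]

\begin{lemma}\label{lem:growth}
Suppose that $a(n)\to0$. For each $q\ge1$ there is $r\ge1$ such that $w_q(n+qr)\ge w_q(n)+1$ for all $n$.
\end{lemma}

\begin{proof}
Since $A$ is Noetherian, there is a relation $\sigma^{qr}a=\sum_{i<r}c_i\sigma^{qi}a$ with $c_i\in A$. Fix $n$; we may assume that $w=w_q(n)$ is finite. The residues $y_j\in\FF_p$ of $p^{-w}a(n+qj)$ satisfy a linear recurrence of order $r$ with constant coefficients, and they vanish for large $j$. So $(y_0,\dots,y_{r-1})$ is killed by a power of the companion matrix, and hence by its $r$-th power. This means that $y_j=0$ for $j\ge r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fibers}]
We use Theorem~\ref{thm:two}, whose proof below is independent of this one. We may assume that the orbit is infinite, so that $u_n=f(\Phi^n(x))$ is constant on no progression. Call distinct integers $n_1,\dots,n_k\in\NN$ \emph{linked} if there are positive integers $q_1,\dots,q_k$ with
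\[
u_{n_1+q_1j}=\dots=u_{n_k+q_kj}\qquad\text{for all }j\in\NN.
\]
Let $E$ be the set which Theorem~\ref{thm:two} gives for two copies of our system. Suppose that $n_1,\dots,n_k\notin E$ are distinct and $u_{n_1}=\dots=u_{n_k}$. Each pair $(n_1,n_i)$ satisfies \eqref{eq:line}, necessarily with both steps positive. After multiplying the steps by suitable integers, we find that $n_1,\dots,n_k$ are linked. So it is enough to bound the size of a linked set.

Subsets of linked sets are linked, and the $q_i$ may be multiplied by a common factor. We may therefore restrict to one of the progressions of Lemma~\ref{lem:approx}. Let $a\in A$ be a coordinate of $f$ for which $a(n)$ is not constant, and let $H$ be its approximating series. If $n_1,\dots,n_k$ are linked, then $v(H(n_i+q_ij)-H(n_1+q_1j))\ge j$. Letting $j$ run through the powers of $p$ gives $H(n_i)=H(n_1)$. If $H$ is not constant, Strassman's theorem bounds $k$.

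Assume from now on that $H$ is constant. Subtracting it from $a$, we have $a(n)\to0$. By irreducibility, all the numbers $w_q(n)$ are finite. We shall compare $w_Q$, for arbitrary $Q$, with a single function $w_q$. This needs two algebraic lemmas.

Let $\tau$ be an endomorphism of a field. Call a finite-dimensional vector space with a semilinear operator, also denoted $\tau$, \emph{split} if every vector is carried by some power of $\tau$ into the span of the fixed vectors.

\begin{lemma}\label{lem:field}
Let $F$ be a finitely generated extension of $\QQ_p$ with a $\QQ_p$-endomorphism $\tau$, and let $V$ be a finite-dimensional $F$-vector space with a semilinear operator $\tau$. After $\tau$ is replaced by a power, there is a field extension $(\Omega,\tau)$ of $(F,\tau)$ such that
\begin{enumerate}[label=$(\arabic*)$]
\item $\Omega\otimes_FV$ is split,
\item every periodic element of $\Omega$ is fixed,
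\item $\tau-1\colon\Omega\lra\Omega$ is surjective.
\end{enumerate}
Over such a field, tensor products, quotients and extensions of split spaces are split.
\end{lemma}

\begin{proof}
The spans of the sets $\tau^j(V)$ decrease to a subspace with a basis $e$, written as a row, such that $\tau e=eC$ with $C$ invertible. Adjoin a matrix $Z$ of indeterminates and set $\tau Z=C^{-1}Z$. The basis $eZ$ is fixed, so (1) holds over $F(Z)$. It persists under extensions of the field and powers of $\tau$. The periodic elements of $F(Z)$ form a subfield, which is finitely generated over $\QQ_p$. So (2) holds for a power of $\tau$.

Now let $\Omega$ satisfy (2), let $b\in\Omega$, and extend $\tau$ to $\Omega(y)$ by $\tau y=y+b$. We claim that (2) still holds. Suppose that $\tau^Q$ fixes $P_1/P_2\notin\Omega$, where the polynomials $P_i$ are coprime and $P_2$ is monic. Then $\tau^Q$ fixes both $P_i$, and hence a monic polynomial $y^k+kcy^{k-1}+\cdots$ with $k\ge1$. Comparing coefficients shows that $\tau^Q$ fixes $t=y+c$. The element $\tau t-t\in\Omega$ is periodic, hence fixed, so $Q(\tau t-t)=\tau^Qt-t=0$. Thus $t$ is fixed. The coefficients of the $P_i$ as polynomials in $t$ are periodic, hence fixed, and the claim follows. Repeating this construction transfinitely and taking the union gives (3).

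The last assertion is clear for tensor products and quotients. Suppose that $V'\subset V''$ and $V''/V'$ are split. Lift a fixed vector of $V''/V'$ to $e\in V''$. After replacing $e$ by some $\tau^je$, we have $\tau e-e=\sum b_ie_i$ with $e_i\in V'$ fixed. If $\tau c_i-c_i=b_i$, then $e-\sum c_ie_i$ is a fixed lift. It follows that $V''$ is split.
\end{proof}

\begin{lemma}\label{lem:prime}
Let $\fp$ be a prime of $A$ with $p\notin\fp$. There is $q\ge1$ with the following property. Let $c\in A$, let $s\ge1$, let $Q$ be a positive multiple of $q$, and put $I=(\sigma^{Qi}c\colon i\in\NN)$. Then there is $\gamma\in A\smallsetminus\fp$ such that $\gamma\,\sigma^{qj}c\in I+\fp^s$ for all large $j$.
\end{lemma}

\begin{proof}
Put $\fp_n=\sigma^{-n}(\fp)$. By Lemma~\ref{lem:top} there are $\ell\ge1$, a multiple $n_0$ of $\ell$, and a prime $\fq$ such that $\fq=\bigcap_{n\in P}\fp_n$ for every progression $P\subset n_0+\ell\NN$. Then $\sigma^{-\ell}(\fq)=\fq$ and $p\notin\fq$. So $B=A_\fq$ is essentially of finite type over $\QQ_p$, and $\sigma^\ell$ acts on $B$ and on its residue field $F$.

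Let $\fn_0$ be the kernel of the multiplication map $F\otimes_{\QQ_p}B\lra F$. Apply Lemma~\ref{lem:field} to $V=\fn_0/\fn_0^2$ with the operator $\sigma^\ell\otimes\sigma^\ell$. We obtain a multiple $q$ of $\ell$ and a field $\Omega$ to which $\tau=\sigma^q$ extends. Let $(B',\fn)$ be the localization of $\Omega\otimes_{\QQ_p}B$ at the kernel of its map to $\Omega$. This ring is Noetherian and faithfully flat over $B$, and $\fn/\fn^2=\Omega\otimes_FV$. Each $\fn^i/\fn^{i+1}$ is a quotient of a tensor power of this space, so each $B'/\fn^k$ is split.

Fix $k$ and put $\rho=\tau^{Q/q}$. For a large multiple $j_1$ of $Q/q$ we can write $\tau^{j_1}c=\sum_{i=1}^t\lambda_ie_i$ in $B'/\fn^k$, with $\lambda_i\in\Omega$ and $e_i$ fixed. Take $t$ minimal, so that the $\lambda_i$ are linearly independent over the fixed field of $\tau$.

We claim that the vectors $(\rho^j\lambda_i)_i$, for $j\in\NN$, span $\Omega^t$. If not, choose a nontrivial relation $\sum b_i\rho^j(\lambda_i)=0$, valid for all large $j$, with as few nonzero $b_i$ as possible and with some $b_i=1$. Applying $\rho$ and subtracting shows that the $b_i$ are fixed by $\rho$, and hence by $\tau$. Then $\sum b_i\lambda_i=0$, a contradiction. By the claim, each $e_i$ is in the $\Omega$-span of the elements $\rho^j\tau^{j_1}c$ of $I$. Therefore $\tau^jc\in IB'+\fn^k$ for all $j\ge j_1$.

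The ideals $B\cap(IB'+\fq^sB'+\fn^k)$ decrease with $k$. They contain $\fq^sB$, which has finite colength, so they stabilize. By Krull's intersection theorem and faithful flatness, the stable value is $(I+\fq^s)B$. Thus $\tau^jc\in(I+\fq^s)B$ for all large $j$. Since $A$ is Noetherian, a single $\gamma_0\in A\smallsetminus\fq$ satisfies $\gamma_0\tau^jc\in I+\fq^s$ for all large $j$. Choose $n\ge n_0$ divisible by $Q$ with $\gamma_0\notin\fp_n$. Then $\sigma^n(I)\subset I$ and $\sigma^n(\fq)\subset\fp$, so $\gamma=\sigma^n\gamma_0$ has the required property.
\end{proof}

Any multiple of $q$ also satisfies Lemma~\ref{lem:prime}.

\begin{lemma}\label{lem:modulus}
There is $q\ge1$ such that, for every $b\in\NN$ and every positive multiple $Q$ of $q$, some $j\in\NN$ satisfies
\[
w_q(k!+b+qj)\ge w_Q(k!+b)\qquad\text{for infinitely many }k.
\]
\end{lemma}

\begin{proof}
Fix a nonprincipal ultrafilter on $\NN$, and let $\Gamma\supset\ZZ$ be the corresponding ultrapower of the ordered group $\ZZ$. For $c\in A$, let $\nu(c)\in\Gamma\cup\{\infty\}$ be the class of the sequence $k\mapsto v(c(k!))$. Then $\nu\ge0$, $\nu(cc')=\nu(c)+\nu(c')$ and $\nu(c+c')\ge\min(\nu(c),\nu(c'))$. For an ideal $J$, let $\nu(J)$ be the least value of $\nu$ on $J$; it is attained on any finite set of generators.

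For each $\delta\in\Gamma$ larger than every integer, the set
\[
\fp_\delta=\{c\in A\colon s\nu(c)\ge\delta\text{ for some integer }s\ge1\}
\]
is a prime ideal which does not contain $p$. These primes form a chain, so there are finitely many of them. Choose $q$ which satisfies Lemma~\ref{lem:prime} for all of them.

Let $I=(\sigma^{b+Qi}a\colon i\ge0)$ and $I_j=(\sigma^{b+qi}a\colon i\ge j)$. Then $\nu(I)$ and $\nu(I_j)$ are the classes of $w_Q(k!+b)$ and $w_q(k!+b+qj)$. We must show that the non-increasing sequence $\delta_j=\nu(I)-\nu(I_j)$ is eventually at most $0$. Lemma~\ref{lem:growth} gives $\delta_{j+r}\le\delta_j-1$, so it suffices to show that some $\delta_j$ is less than an integer.

Suppose not. The primes $\fp_{\delta_j}$ increase with $j$, so they equal one prime $\fp$ for $j\ge j_1$. Put $\fa=I+I_{j_1}$, so that $\nu(\fa)=\nu(I)-\delta_{j_1}$. Choose $s$ with $\nu(\fp^s)\ge\delta_{j_1}$. By the Artin--Rees lemma in $A/I$, there is $s'$ with
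\[
\fa\cap(I+\fp^{s'})\subset I+\fp^s\fa .
\]
On the right side, $\nu$ is at least $\nu(I)$. By Lemma~\ref{lem:prime} with $c=\sigma^ba$, the left side contains $\gamma I_j$ for some $\gamma\notin\fp$ and some $j\ge j_1$. Hence $\nu(\gamma)\ge\delta_j$. This puts $\gamma$ in $\fp_{\delta_j}=\fp$, a contradiction.
\end{proof}

We now show that a linked set has at most $q$ elements, with $q$ as in Lemma~\ref{lem:modulus}. Otherwise there are $n_1\ne n_2$, congruent modulo $q$, and positive multiples $q_1,q_2$ of $q$ with $a(n_1+q_1j)=a(n_2+q_2j)$ for all $j$. If $q_1=q_2$, irreducibility gives $a(n_1+n)=a(n_2+n)$ for all $n$. Then $a(n)$ is eventually periodic and tends to $0$, so it vanishes on a progression, which is impossible. We may thus assume that $q_1<q_2$. Put
\[
\omega(t)=w_{q_1}(n_1+q_1t)=w_{q_2}(n_2+q_2t).
\]
Let $j$ be given by Lemma~\ref{lem:modulus} for $b=n_1$ and $Q=q_1$, and choose $j'\in\NN$ with $n_2+q_2j'\ge n_1+qj$. For infinitely many $k$,
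\[
\omega(k!/q_1)=w_{q_1}(k!+n_1)\le w_q(k!+n_1+qj)\le w_{q_2}(k!+n_2+q_2j')=\omega(k!/q_2+j').
\]
But $\omega$ is finite and non-decreasing, and $\omega(t+r)>\omega(t)$ for a fixed $r$ by Lemma~\ref{lem:growth}. Since $k!/q_1-k!/q_2\to\infty$, this is a contradiction, and Theorem~\ref{thm:fibers} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Call a solution $(n,m)$ of $f(\Phi^n(x))=g(\Psi^m(x'))$ \emph{sporadic} if \eqref{eq:line} holds for no $(q,q')\ne(0,0)$. Suppose that the theorem fails. By symmetry, there is a set of $m$ of positive upper density for each of which we can choose a sporadic solution $(n,m)$ with $n\le m$. Let $\Sigma_M$ be the set of chosen pairs with $m\le M$. Fix a nonprincipal ultrafilter $\UU$ on $\NN$ with $\lim_\UU\#\Sigma_M/M>0$.

A \emph{family} $S$ is a sequence of finite sets $S_M$ of size $O(M)$, and it is \emph{large} if $\lim_\UU\#S_M/M>0$. Statements about $S_M$ are meant for all $M$ in some member of $\UU$. If a large family is split into finitely many subfamilies, then one of them is large. We also have the following recurrence property.
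\begin{itemize}
\item[$(*)$] If $S$ is large and $S_M\subset[0,M]$, then for each $r\ge0$ there is $q>r$ such that the sets $\{n\in S_M\colon n+q\in S_M\}$ form a large family.
\end{itemize}
Indeed, otherwise any two translates $S_M+i(r+1)$ would overlap in $o(M)$ elements along $\UU$, and a sufficiently large fixed number of them would not fit into $[0,2M]$.

\begin{lemma}\label{lem:monotone}
Let $(A,\sigma,\chi)$ be any local orbit, let $a\in A$ satisfy $a(n)\to0$, and let $S$ be a large family with $S_M\subset[0,M]$. Then there is a large subfamily $S'$ for which one of the following holds:
\begin{enumerate}[label=$(\arabic*)$]
\item $v(a(n))$ is finite and strictly increasing on each $S'_M$;
\item for some $q\ge1$, we have $a(n+qj)=0$ for all $n\in S'_M$ and $j\in\NN$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $w(n)=v(a(n))$. For an ideal $J$, write $v(J,n)=\min_{c\in J}v(c(n))$, and note that
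\[
v(J+\sigma^q(J)A,\,n)=\min\bigl(v(J,n),v(J,n+q)\bigr).
\]

We first show that for every large $S$ there is $q\ge1$ such that
\begin{equation}\label{eq:step}
\{n\in S_M\colon n+q\in S_M\text{ and }w(n+q)\ge w(n)\}\quad\text{is a large family.}
\end{equation}
Let $S(J,r)$ be the family of those $n\in S_M$ for which $v(J,n)\ge w(n+i)$ for some $0\le i\le r$ with $n+i\in S_M$. Then $S(aA,0)=S$. Choose $J$ maximal among the ideals containing $a$ for which some $S(J,r)$ is large. By $(*)$ there is $q>r$ such that both $n$ and $n+q$ lie in $S(J,r)$ for a large family of $n$. These $n$ lie in $S(J+\sigma^q(J)A,\,r+q)$, so $\sigma^q(J)\subset J$ by maximality. In particular $\sigma^qa\in J$, and these $n$ satisfy
\[
w(n+q)\ge v(J,n)\ge w(n+i)
\]
for some $i\le r$ with $n+i\in S_M$. One value of $i$ serves for a large subfamily. This proves \eqref{eq:step}, with $q-i$ in place of $q$.

Now choose a new ideal $J$, maximal among those containing $a$ for which the family $S'_M=\{n\in S_M\colon v(J,n)=w(n)\}$ is large. Apply \eqref{eq:step} to $S'$. For the resulting large family of $n$ we have $v(J+\sigma^q(J)A,n)=w(n)$, so again $\sigma^q(J)\subset J$. Thus $J$ contains every $\sigma^{qj}a$, and $w(n)=w_q(n)$ on $S'$. If $w(n)=\infty$ on a large subfamily, we get (2). Otherwise we keep those $n$ with $w(n)<\infty$ in a suitable class modulo $qr$, with $r$ as in Lemma~\ref{lem:growth}, and we get (1).
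\end{proof}

Consider a local orbit as in the conclusion of Lemma~\ref{lem:approx}, and a non-constant sequence $a(n)$ with approximating series $H$. Say that a family $S$ is \emph{adapted} to $a$ if $S_M\subset[\sqrt M,M]$ and
\begin{itemize}
\item either $H$ is a constant $c$, and $v(a(n)-c)$ is finite and strictly increasing on each $S_M$;
\item or all $S_M$ lie in one disc $D\subset\ZZ_p$ which $H$ maps onto a disc, with analytic inverse and with $v(H(z)-H(z'))=v(z-z')+\kappa$ for a constant $\kappa$.
\end{itemize}
Every large family of subsets of $[0,M]$ has a large adapted subfamily. For constant $H$, this is Lemma~\ref{lem:monotone}, since irreducibility excludes its second case. For non-constant $H$, delete discs of small total measure around the finitely many zeros of $H'$, and cover the rest of $\ZZ_p$ by finitely many discs of the required kind. Moreover, $a(n)$ is injective on each $S_M$ of an adapted family: in the second case, $a(n)=a(n')$ gives $v(n-n')\ge\sqrt M-\kappa$, and so $n=n'$.

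We return to the family $\Sigma$, which we shrink repeatedly while keeping it large. We may restrict either index to a progression and renumber, since sporadic solutions remain sporadic. First restrict $m$ to one of the progressions of Lemma~\ref{lem:approx}. The sequence $g(\Psi^m(x'))$ is not constant, because our solutions are sporadic. So some coordinate $a'(m)$ of $g$ is not constant, and we may assume that the indices $m$ form a family adapted to $a'$. The indices $n$ occurring in $\Sigma_M$ are then distinct. Next restrict $n$ to one of its progressions, and let $a$ be the pullback by $f$ of the same coordinate on $Y$. Then $a(n)=a'(m)$ on $\Sigma$, so $a(n)$ is not constant. We may assume that the indices $n$ form a family adapted to $a$.

Let $H$ and $G$ be the series approximating $a$ and $a'$. Then
\begin{equation}\label{eq:close}
v\bigl(H(n)-G(m)\bigr)\ge\sqrt M\qquad\text{for }(n,m)\in\Sigma_M.
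\end{equation}
If exactly one of $H$ and $G$ were constant, \eqref{eq:close} would give $\#\Sigma_M\le1$. If both are constant, they equal the same $c$, and $v(a(n)-c)=v(a'(m)-c)$ increases strictly with both $n$ and $m$. In that case $\Sigma$ is \emph{increasing}, meaning that $m$ is a strictly increasing function of $n$ on each $\Sigma_M$. The remaining case has the same outcome.

\begin{lemma}\label{lem:analytic}
If neither $H$ nor $G$ is constant, then $\Sigma$ has a large increasing subfamily.
\end{lemma}

\begin{proof}
Let $D$ and $D'$ be the discs containing the indices $n$ and $m$. By \eqref{eq:close}, we may shrink $D$ so that $\psi=G^{-1}\circ H\colon D\lra D'$ is defined and given by a convergent power series. Deleting small discs around zeros and subdividing, we may also assume that $\psi''$ is either identically zero or bounded away from zero. On $\Sigma_M$ we have $v(m-\psi(n))\ge\sqrt M-O(1)$.

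For three distinct pairs in $\Sigma_M$, the determinant $\Delta$ with rows $(1,n_i,m_i)$ is an integer of absolute value at most $M^2$, and
\[
v\bigl(\Delta-(n_2-n_1)(n_3-n_1)(n_3-n_2)\,\psi[n_1,n_2,n_3]\bigr)\ge\sqrt M-O(1).
\]
Here the divided difference $\psi[z_1,z_2,z_3]$ is a convergent power series on $D^3$, equal to $\psi''/2$ on the diagonal. Choose $k$ with $M^{3/4}\le p^k<pM^{3/4}$. Since $\Sigma$ is large, there are three pairs whose $n_i$ are congruent modulo $p^k$. For these, $v(\Delta)\ge3k-O(1)$, so $\Delta=0$. Hence $v(\psi[n_1,n_2,n_3])\ge\sqrt M-O(\log M)$, and $v(\psi''(n_1))\ge k-O(1)$. It follows that $\psi''$ vanishes identically, say $\psi(z)=\alpha z+\beta$.

Now $\Delta=0$ for every triple, so $\Sigma_M$ lies on a line. As $\Sigma$ is large, two of its points differ by a vector bounded independently of $M$. The slope therefore lies in a fixed finite set of nonzero rational numbers. It tends $p$-adically to $\alpha$, so it equals $\alpha$. If $\alpha>0$, we are done.

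Suppose that $\alpha<0$. The number $m-\psi(n)$ is constant on $\Sigma_M$. It is nonzero, because $m=\alpha n+\beta$ has finitely many solutions in $\NN^2$. Put $e(n)=a(n)-H(n)$ and $e'(m)=a'(m)-G(m)$. Then
\[
e(n)-e'(m)=G(m)-G(\psi(n))
\]
has the same finite valuation $\theta_M$ at every point of $\Sigma_M$.

The sequence $e(n)$ comes from a local orbit. Indeed, extend $\sigma$ and $\chi$ to $\widehat A[[y]]$ by $\sigma y=y+p$ and $\chi(y)=0$; then $y(n)=pn$, and $H(n)$ is a power series in $pn$ over $\ZZ_p$. The same holds for $e'$. By Lemma~\ref{lem:monotone}, we may assume that as $n$ increases along $\Sigma_M$, the number $v(e(n))$ is always infinite or is finite and strictly increasing, while $v(e'(m))$ is always infinite or is finite and strictly decreasing. They are not both infinite. At each point of $\Sigma_M$, either one of them equals $\theta_M$ or they equal each other. Each of these three events happens at most once, so $\#\Sigma_M\le3$, a contradiction.
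\end{proof}

We may thus assume that $\Sigma$ is increasing. Among the closed subsets $W$ of $X\times_YX'$, choose a minimal one for which the pairs in $\Sigma$ with $(\Phi^n(x),\Psi^m(x'))\in W$ form a large family. The differences between consecutive pairs of this family have positive entries, and all these entries add up to at most $2M$. So at least half of the differences are bounded independently of $M$, and one difference $(q,q')$ occurs for a large subfamily. By minimality, $W\cap(\Phi^q\times\Psi^{q'})^{-1}(W)=W$. Hence $W$ is stable under $\Phi^q\times\Psi^{q'}$, and the pairs in question satisfy \eqref{eq:line}. They were sporadic, so this contradiction proves Theorem~\ref{thm:two}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iterate}]
Suppose that the count is not $o(M)$. Then both orbits are infinite, so each value of $\max(n,m)$ accounts for at most two solutions of $\Phi^n(x)=\Psi^m(x')$. By Theorem~\ref{thm:two}, some solution satisfies \eqref{eq:line}, and $q,q'\ge1$ because the orbits are infinite. Thus $\Phi^q$ and $\Psi^{q'}$ agree at the points $\Phi^{n+qj}(x)$, which are dense in $X$ by Lemma~\ref{lem:top}.
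\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polarized}]
We may assume that $\dim X>0$, that $L$ is very ample, and that all the data are defined over a number field $K$. Put $x_n=\Phi^n(x)$; its Weil height is $O(d^n)$. By Lemma~\ref{lem:top}, the points $x_n$ with $n$ in any progression are dense in $X$. So each proper closed subset of $X$ is visited at a set of times of density zero \cite[Corollary~1.5]{noetherian}.

Given countably many sets of density zero, there is one set of density zero which contains all but finitely many elements of each. It is therefore enough to treat one value of $D$. Every proper subvariety of degree at most $D$ lies in the zero locus of a nonzero element of $V=H^0(X,L^{\otimes D})$. Fix a $K$-rational basis of $V$, and let $h(s)$ be the projective Weil height of the coordinates of $s\in V$.

For an irreducible $K$-subvariety $W$, let $\hat h(W)\ge0$ be its normalized canonical height \cite[Theorem~2.4]{Zhang}. It satisfies $\hat h(\Phi(W))=d\,\hat h(W)$. Up to $O(1)$, it is the height of the Chow form of $W$ divided by $(\dim W+1)\deg W$. In particular, only finitely many such $W$ have bounded degree and height. By the arithmetic B\'ezout theorem \cite[\S5.5]{BoGS}, if $W$ and $W'$ have bounded degree, then the components of $W\cap W'$ have bounded degree and height $O(\hat h(W)+\hat h(W')+1)$.

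\begin{lemma}\label{lem:small}
For each $\epsilon>0$ there is $\eta>0$ for which the following set has upper density less than $\epsilon$: the set of $n$ such that some nonzero $K$-rational $s\in V$ with $h(s)\le\eta d^n$ vanishes at $x_n$.
\end{lemma}

\begin{proof}
Let $B(e,\Delta,\eta)$ be the set of $n$ for which $x_n$ lies on an irreducible $K$-subvariety $W$ with $\dim W=e$, $\deg W\le\Delta$ and $\hat h(W)\le\eta d^n$. Call $e$ \emph{bad} if, for some $\Delta$, the upper density of this set does not tend to $0$ with $\eta$. If the lemma fails, then $\dim X-1$ is bad. Let $e$ be the least bad integer.

For a suitable ultrafilter we then have a large family $S$ and numbers $\eta_M\to0$ such that $S_M\subset B(e,\Delta,\eta_M)\cap[0,M]$. Let $W_n$, which also depends on $M$, be a subvariety witnessing this for $n\in S_M$. We may assume that all $W_n$ have the same degree. In the Chow variety of $e$-cycles of that degree on $X$, choose a minimal closed subset $\mathcal W$ containing $W_n$ for a large subfamily, and replace $S$ by that subfamily.

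By $(*)$, there is $q\ge1$ with $n,n+q\in S_M$ for a large family of $n$. Both $\Phi^q(W_n)$ and $W_{n+q}$ contain $x_{n+q}$. When they differ, the B\'ezout bound gives a subvariety through $x_{n+q}$ of smaller dimension, bounded degree and height $O(\eta_Md^n+1)$. By the choice of $e$, this does not happen for a large family of $n$. So for a large family they coincide, and comparing degrees gives $\Phi^q_*[W_n]=d^{qe}[W_{n+q}]$. Finite pushforward and multiplication by a positive integer are morphisms between Chow varieties, which are projective (see \cite[Chapter~I]{Kollar}). Hence the condition $\Phi^q_*Z\in d^{qe}\mathcal W$ on a cycle $Z$ is closed, and by minimality it holds on all of $\mathcal W$. It follows that
\[
\deg\Phi^{qj}(W_n)\le\Delta\qquad\text{for all }n\in S_M\text{ and }j\in\NN.
\]

If $\hat h(W_n)=0$, these images are finite in number, which contradicts the density of the points $x_{n+qj}$. So the ratios $\hat h(W_n)/d^n$ are positive, and they take arbitrarily small values. Given $\eta>0$, we can therefore choose two of our subvarieties, $W\ni x_n$ and $W'\ni x_{n'}$, with $n\equiv n'\pmod q$ and with distinct ratios less than $\eta$. For each large $m\equiv n\pmod q$, the varieties $\Phi^{m-n}(W)$ and $\Phi^{m-n'}(W')$ contain $x_m$. They are distinct, because their heights differ. Thus $m\in B(e',\Delta',C\eta)$ for some $e'<e$, where $\Delta'$ and $C$ do not depend on $\eta$. These $m$ have density $1/q$, contrary to the choice of $e$.
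\end{proof}

\begin{lemma}\label{lem:generic}
There is $t\ge1$ such that, for any distinct $j_1,\dots,j_t\in\NN$, the points $y$ for which some nonzero $s\in V$ vanishes at $\Phi^{j_1}(y),\dots,\Phi^{j_t}(y)$ form a proper closed subset of $X$.
\end{lemma}

\begin{proof}
The set is defined by the vanishing of minors, so it is enough to find a point outside it over some extension of $K$. By \cite{Amerik} (see also \cite{Poonen}), there are a finite extension $F\supset K$ of some $\QQ_p$, an integer $\ell\ge1$, and a nonempty $p$-adically open set $U$ of smooth points of $X(F)$, such that for each $y\in U$ the map $n\mapsto\Phi^{\ell n}(y)$ extends analytically to $\ZZ_p$. By Baire's theorem, we may choose $y\in U$ on no proper $K$-subvariety of $X$. No nonzero section in $V$ with coefficients in $F$ vanishes along a progression of the orbit of $y$. Indeed, for that progression some maximal minor of the evaluation matrix is nonzero at $x$, and hence at $y$.

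Split $\NN$ into finitely many progressions, on each of which the orbit of $y$ is given by convergent power series in an affine chart trivializing $L$. On each progression, evaluation identifies our sections with a finite-dimensional subspace of $F\langle z\rangle$. The elements of norm $1$ in this subspace reduce to finitely many polynomials over the residue field. So Strassman's theorem bounds the number of zeros of any nonzero element. Any $t$ larger than the sum of these bounds will do.
\end{proof}

By Cramer's rule there is a constant $C$ such that every nonzero subspace of $V$ defined by vanishing at some of $x_0,\dots,x_n$ contains a nonzero $K$-rational section of height at most $Cd^n$. Let $E$ be the set of $m$ for which there are $n<m_1<\dots<m_t=m$ and a nonzero $K$-rational $s\in V$, with $h(s)\le Cd^n$, vanishing at $x_{m_1},\dots,x_{m_t}$.

Given $\epsilon>0$, take $\eta$ from Lemma~\ref{lem:small} and $R$ with $Cd^{-R}\le\eta$. The $m\in E$ with $m-n\ge R$ have upper density less than $\epsilon$. If $m-n<R$, then $x_n$ lies in one of finitely many proper closed subsets by Lemma~\ref{lem:generic}, so these $m$ have density zero. Hence $E$ has density zero.

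Finally, suppose that a nonzero $s\in V$ vanishes at $x_n$ for $n=n_1<n_2<\cdots$. Let $V_i$ be the space of sections vanishing at $x_{n_1},\dots,x_{n_i}$. These spaces decrease and are nonzero. If $V_i=V_{i+t}$, then $n_{i+t}\in E$, and this equality fails for at most $t(\dim V-1)$ values of $i$. So at most $t\dim V$ of the $n_i$ lie outside $E$, which proves Theorem~\ref{thm:polarized}.
\end{proof}

\end{document}
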